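# A SHORT PROOF OF THE NORMALITY CRITERION FOR GOOD'S ESTIMATOR OF SAMPLE COVERAGE

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the criterion of Zhang and Zhang [*Ann. Statist.* **37** (2009) 2582–2595] for Good's coverage estimator to be asymptotically normal. Writing the estimation error as a difference of two increasing processes gives one Poisson approximation for all regimes of diverging variance. Esty's theorem, an input to the original proof, becomes a corollary.

*AMS subject classifications.* Primary 62G20; secondary 60F05, 62G05.

*Key words and phrases.* Missing mass, Good–Turing estimator, central limit theorem, de-Poissonization.

**1. Introduction.** Consider $n$ independent draws from a countable set of species, in which species $i$ has probability $p_{in}$ and $\sum_i p_{in}=1$. The probabilities may change with $n$. Write $X_i(n)$ for the number of draws of species $i$. The mass missed by the sample, and the number of species seen exactly $j$ times, are

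$$
Q_n=\sum_i p_{in}I\{X_i(n)=0\},\qquad F_j(n)=\sum_i I\{X_i(n)=j\}. \tag{1.1}
$$

The estimator of $Q_n$ published by Good [5], who credited the idea to Turing, is

$$
\widehat Q_n=F_1(n)/n. \tag{1.2}
$$

Its normal limit theory begins with Esty [3], who obtained

$$
\frac{n(\widehat Q_n-Q_n)}{\sigma_n}\xrightarrow{\mathrm D}N(0,1),\qquad
\sigma_n^2=EF_1(n)\Big(1-\frac{EF_1(n)}n\Big)+2EF_2(n), \tag{1.3}
$$

when

$$
EF_1(n)/n\to c_1\in(0,1),\qquad EF_2(n)/n\to c_2. \tag{1.4}
$$

Under the same assumption he obtained the studentized form

$$
\frac{n(\widehat Q_n-Q_n)}{\widehat\sigma_n}\xrightarrow{\mathrm D}N(0,1),\qquad
\widehat\sigma_n^2=F_1(n)\Big(1-\frac{F_1(n)}n\Big)+2F_2(n). \tag{1.5}
$$

Zhang and Zhang [9] replaced (1.4) by a necessary and sufficient condition, and Chang and Grabchak [1] later found such conditions for Turing estimators of higher order.

The proof in [9] has three cases. If $EF_1(n)$ is of order $n$, it invokes Esty's theorem, which has its own proof by Fourier inversion. If the variance tends to zero, it argues directly. In the remaining case it compares the sample with a Poisson sample, using a martingale maximal inequality and estimates of the variance at nearby times. A separate Poisson limit theorem is needed for the assertion about (1.5).

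In this paper, we prove the whole theorem from the Lindeberg–Feller theorem and two observations. First, the error $n(\widehat Q_n-Q_n)$ is a difference of two increasing processes, up to a constant. Chebyshev's inequality at finitely many times then shows that Poissonization only adds an independent, asymptotically normal term. Second, bounded variance forces an atom in the law of $(F_1(n),F_2(n),Q_n)$, which excludes (1.3) and (1.5) together. The first observation replaces Esty's theorem, the maximal inequality and the comparison of variances at nearby times. The second replaces the Poisson limit theorem and the case of vanishing variance.

Several ingredients are borrowed. The Poisson embedding, the use of the Lindeberg–Feller theorem for the Poisson sample, and the route to ratio consistency follow [9]. De-Poissonization by monotonicity was used for the number of observed species by Dutko [2]; see also Gnedin, Hansen and Pitman [4], Section 5. Janson [6] treats other occupancy counts through monotone linear combinations of them. Canceling an independent normal factor from a characteristic function is a device used in geometric probability by Kesten and Lee [7] and Penrose and Yukich [8].

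Section 2 states the theorem and deduces it from two lemmas. Section 3 illustrates each observation with an example. The Appendix proves the lemmas.

**2. Main results and proofs.**

2.1. *Main results.* Put $\lambda_{in}=np_{in}$ and

$$
a_n=\sum_i\lambda_{in}e^{-\lambda_{in}},\qquad
b_n=\sum_i\lambda_{in}^2e^{-\lambda_{in}},\qquad
s_n^2=a_n+b_n. \tag{2.1}
$$

Since $(1+x)e^{-x}\le1$, we have $s_n^2\le n$. A ratio with zero denominator is given the value $0$. Any other value determined by the numerator would do as well.

THEOREM 1. *Assume that*

$$
\limsup_{n\to\infty}EF_1(n)/n<1. \tag{2.2}
$$

*Then each of (1.3) and (1.5) is equivalent to the pair of conditions*

$$
EF_1(n)+EF_2(n)\to\infty, \tag{2.3}
$$

$$
s_n^{-2}\sum_i\lambda_{in}^2e^{-\lambda_{in}}I\{\lambda_{in}>\varepsilon s_n\}\to0\quad\text{for every }\varepsilon>0. \tag{2.4}
$$

*Under these conditions,*

$$
\widehat Q_n/Q_n\to1\quad\text{in probability}. \tag{2.5}
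$$

COROLLARY 1 (Esty [3]). *Condition (1.4) implies (1.3) and (1.5).*

Indeed, (1.4) gives (2.2) and (2.3), and $s_n^2$ is of order $n$ by Lemma 1 below. The sum in (2.4) is then at most $n\sup_{x>\varepsilon s_n}xe^{-x}=o(n)$.

REMARK 1. Theorem 1 contains Theorem 1 and Corollary 1 of [9]. The last assertion of that theorem is that (2.3) and (2.4) are equivalent under (1.5). Here (1.5) is shown to imply both.

2.2. *Poisson approximation and proof of the theorem.* From now on we suppress $n$, writing $p_i,\lambda_i,X_i,F_j,Q,a,b,s$ and so on.

Let $N_i(t)$, $i\ge1$, be independent Poisson processes with rates $p_i$, and let $T$ be the time of the $n$th arrival in their superposition. The species labels of the arrivals are i.i.d. with law $(p_i)$ and are independent of the arrival times. We may therefore take $X_i=N_i(T)$, and *this sample is independent of $T$*. As $T$ is a sum of $n$ independent standard exponential variables,

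$$
\tau=(T-n)/\sqrt n
$$

has mean $0$ and variance $1$, and $\tau\xrightarrow{\mathrm D}N(0,1)$. The scaled error and its Poisson counterpart are

$$
\xi=F_1-nQ,\qquad \zeta=\sum_iY_i,\qquad Y_i=I\{N_i(n)=1\}-\lambda_iI\{N_i(n)=0\}.
$$

The $Y_i$ are independent and centered. Their variances $\lambda_i(1+\lambda_i)e^{-\lambda_i}$ are uniformly bounded and sum to $s^2$.

The first lemma is standard (compare [4], Lemma 1). The second is the Poisson approximation.

LEMMA 1. *We have $EF_1=a+O(1)$ and $2EF_2=b+O(1)$. In particular, (2.3) is equivalent to $s\to\infty$.*

LEMMA 2. (i) *The number $D$ of species with $\min(X_i,3)\ne\min(N_i(n),3)$ is $o_P(1+a)$.*

(ii) *If $s\to\infty$, then*

$$
\zeta/s=\xi/s-\rho\tau+o_P(1),\qquad\text{where }\rho=a/(s\sqrt n). \tag{2.6}
$$

PROOF OF THEOREM 1. *Step 1: each of (1.3) and (1.5) forces $s\to\infty$.* Let $A_i$ be the event $\{N_i(n)=0\}$ if $\lambda_i\le1$, and the event $\{N_i(n)\ge3\}$ if $\lambda_i>1$. Put $\pi_i=P(A_i)$. Then $1-\pi_i\le\lambda_i\le3\lambda_ie^{-\lambda_i}$ in the first case, and $1-\pi_i\le3\lambda_i^2e^{-\lambda_i}$ in the second. In both cases $\pi_i\ge1-5/(2e)>1/13$. Since $-\log\pi_i\le(1-\pi_i)/\pi_i$, the event $A=\bigcap_iA_i$ satisfies

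$$
P(A)=\prod_i\pi_i\ge e^{-39s^2}.
$$

Suppose that $s$ is bounded along a subsequence. Along it, $P\{D=0\}\to1$ by Lemma 2(i), so $\liminf P(A\cap\{D=0\})>0$. On $A\cap\{D=0\}$,

$$
F_1=F_2=0,\qquad Q=\sum_ip_iI\{\lambda_i\le1\},
$$

and these values are not random. Thus the statistics in (1.3) and (1.5) both have atoms whose masses stay away from zero. Neither can converge to $N(0,1)$, because convergence to a continuous distribution function is uniform.

By Lemma 1, (2.3) is also equivalent to $s\to\infty$. So we assume $s\to\infty$ for the rest of the proof, and show that (1.3), (1.5) and (2.4) are equivalent and imply (2.5).

*Step 2: (1.3) is equivalent to (1.5).* For $j=1,2$, the number of species with $N_i(n)=j$ is a sum of independent indicators, with mean $a$ or $b/2$ respectively. Chebyshev's inequality and Lemma 2(i) give

$$
F_1=a+O_P(\sqrt a)+o_P(1+a),\qquad 2F_2=b+O_P(\sqrt b)+o_P(1+a). \tag{2.7}
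$$

All these error terms are $o_P(s^2)$. The map $x\mapsto x(1-x/n)$ is 1-Lipschitz on $[0,n]$, and $a(1-a/n)+b=s^2(1-\rho^2)$. Hence, by Lemma 1 and (2.7),

$$
\sigma^2/s^2=1-\rho^2+o(1),\qquad\widehat\sigma^2/s^2=1-\rho^2+o_P(1). \tag{2.8}
$$

Since $\rho^2\le a/n$, Lemma 1 and (2.2) give $\limsup\rho<1$. Therefore $\widehat\sigma/\sigma\to1$ in probability, and the equivalence follows.

*Step 3: (1.3) is equivalent to (2.4).* Consider a subsequence along which $\rho$ converges, necessarily to some $\rho_0<1$. Since $\xi$ and $\tau$ are independent, (2.6) yields

$$
Ee^{\mathrm i\theta\zeta/s}=e^{-\rho_0^2\theta^2/2}\,Ee^{\mathrm i\theta\xi/s}+o(1),\qquad\theta\in\mathbb R.
$$

Along this subsequence, then, $\zeta/s\xrightarrow{\mathrm D}N(0,1)$ if and only if $\xi/s\xrightarrow{\mathrm D}N(0,1-\rho_0^2)$. By (2.8), the latter is (1.3). Every subsequence contains one along which $\rho$ converges, so (1.3) is equivalent to $\zeta/s\xrightarrow{\mathrm D}N(0,1)$ along the full sequence.

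For independent centered $Y_i$ with total variance $s^2$ and $\sup_iEY_i^2=o(s^2)$, as here, the Lindeberg–Feller theorem states that $\sum_iY_i/s\xrightarrow{\mathrm D}N(0,1)$ if and only if

$$
s^{-2}\sum_iEY_i^2I\{|Y_i|>\varepsilon s\}\to0\quad\text{for every }\varepsilon>0.
$$

(To reduce to finite sums, discard a tail of total variance at most $1$.) Once $\varepsilon s\ge1$, the $i$th summand equals $\lambda_i^2e^{-\lambda_i}I\{\lambda_i>\varepsilon s\}$. This condition is therefore (2.4).

*Step 4: ratio consistency.* Assume (2.4). Splitting the sum $b$ at $\lambda_i=\varepsilon s$ gives $s^2\le(1+\varepsilon s)a+o(s^2)$. Hence $\liminf a/s\ge1/\varepsilon$ for every $\varepsilon>0$, so $a/s\to\infty$. Now (2.7) gives $F_1/a\to1$ in probability, while (1.3) and (2.8) give $F_1-nQ=O_P(s)=o_P(a)$. Thus $nQ/a\to1$ in probability too, which proves (2.5). □

**3. Examples.** The first example shows the role of the term $\rho\tau$ in (2.6), and the second shows the role of the atom.

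EXAMPLE 1 (*Uniform probabilities*). Let $p_{in}=1/n$ for $i\le n$. Then $a=b=n/e$ and $\rho^2=1/(2e)$, so (2.6) gives $(\xi-\zeta)/s\xrightarrow{\mathrm D}N(0,1/(2e))$. The approximation $\xi-\zeta=o_P(s)$, used in [9] when $EF_1=o(n)$, is therefore unavailable here. Removing the independent term lowers the variance from $2n/e$ to Esty's value $n(2e^{-1}-e^{-2})$.

EXAMPLE 2 (*Fixed geometric probabilities*). Let $p_{in}=2^{-i}$. Each interval $(2^k,2^{k+1}]$ contains at most one $\lambda_i$, so

$$
s^2\le\sum_{k\in\mathbb Z}2^{k+1}(1+2^{k+1})e^{-2^k}<\infty.
$$

Thus (2.2) holds and (2.3) fails. For $n\ge3$ some $\lambda_i$ lies in $(1,2]$, so (2.4) fails as well. When both conditions fail, the theorem in [9] does not decide (1.5). Theorem 1 shows that (1.5) is false.

## APPENDIX: PROOFS OF LEMMAS

PROOF OF LEMMA 1. For $0\le p\le1$ we have $0\le e^{-p}-(1-p)\le p^2$, and hence $0\le e^{-mp}-(1-p)^m\le mp^2e^{-(m-1)p}$ for $m\ge1$. Taking $m=n-j$ with $j=1,2$, we obtain, uniformly in $i$,

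$$
\lambda_i^j(1-p_i)^{n-j}=\lambda_i^je^{-\lambda_i}\{1+O(p_i(1+\lambda_i))\}=\lambda_i^je^{-\lambda_i}+O(p_i).
$$

Summed over $i$, the left side is $EF_1$ for $j=1$ and $2EF_2/(1-1/n)$ for $j=2$. The result follows because $\sum_ip_i=1$ and $b\le n$. □

PROOF OF LEMMA 2. Fix a positive integer $M$, let $J=[n-M\sqrt n,\,n+M\sqrt n]$, and take $n$ so large that $J\subset[3n/4,2n]$. Since $P\{T\notin J\}\le M^{-2}$ and $M$ is arbitrary, it suffices to prove both assertions on the event $\{T\in J\}$.

(i) Let $B_i$ be the event that $\min(N_i(t),3)$ is not constant on $J$. This requires $N_i$ to be at most $2$ at the left endpoint of $J$ and then to jump within $J$. By independence of increments,

$$
P(B_i)\le2M\sqrt n\,p_i\,P\{N_i(3n/4)\le2\}\le2M\sqrt n\,p_i(1+\lambda_i)^2e^{-3\lambda_i/4}.
$$

There is an absolute constant $C$ with $2(1+x)^4e^{-3x/4}\le Ce^{-2x/3}$ for $x\ge0$. Jensen's inequality with weights $p_i$ therefore gives

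$$
\sum_i(1+\lambda_i)^2P(B_i)\le CM\sqrt n\sum_ip_ie^{-2\lambda_i/3}\le CM\sqrt n\,(a/n)^{2/3}=o(1+a). \tag{A.1}
$$

On $\{T\in J\}$ we have $D\le\sum_iI\{B_i\}$, so Markov's inequality proves (i).

(ii) Consider the nondecreasing processes

$$
U_1(t)=\sum_i(1+\lambda_i)I\{N_i(t)\ge1\},\qquad U_2(t)=\sum_iI\{N_i(t)\ge2\}.
$$

Since $\sum_i\lambda_i=n$, the difference $U_1(t)-U_2(t)-n$ equals $\zeta$ at $t=n$ and $\xi$ at $t=T$. The means $u_k(t)=EU_k(t)$ satisfy

$$
u_1'(t)=\sum_ip_i(1+\lambda_i)e^{-tp_i},\qquad u_2'(t)=\sum_itp_i^2e^{-tp_i}.
$$

In particular, $u_1'(n)=s^2/n$ and $u_2'(n)=b/n$. Both lie in $[0,s/\sqrt n]$, because $b\le s^2\le n$. Moreover, for $t\in J$ and $k=1,2$,

$$
|u_k''(t)|\le\frac2n\sum_ip_i\lambda_i(1+\lambda_i)e^{-3\lambda_i/4}=O(1/n).
$$

Termwise differentiation is valid since, for fixed $n$, the terms of these series are $O(p_i)$ uniformly on $J$.

Put $R_k(t)=U_k(t)-U_k(n)-(t-n)u_k'(n)$. For nonrandom $t\in J$, Taylor's formula gives $ER_k(t)=O(1)$. Also, $U_k(t)-U_k(n)$ is a sum of independent terms, the $i$th of which is at most $(1+\lambda_i)I\{B_i\}$ in absolute value. By (A.1), $\operatorname{Var}R_k(t)=o(s^2)$. Hence $R_k(t)=o_P(s)$.

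To pass to the random time $T$, fix a positive integer $L$ and divide $J$ at the points $t_l=n+l\sqrt n/L$, $|l|\le LM$. For $t_l\le t\le t_{l+1}$, the monotonicity of $U_k$ and the bound on $u_k'(n)$ give

$$
R_k(t_l)-s/L\le R_k(t)\le R_k(t_{l+1})+s/L.
$$

The number of points does not depend on $n$, so $\sup_{t\in J}|R_k(t)|\le s/L+o_P(s)$. As $L$ is arbitrary, this supremum is $o_P(s)$. Therefore, on $\{T\in J\}$,

$$
\xi-\zeta-(T-n)a/n=R_1(T)-R_2(T)=o_P(s).
$$

Dividing by $s$ gives (2.6). □
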